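\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\textbf{Networks with Prescribed Star Densities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which values the densities of several stars, or equivalently several
moments of the degree distribution, can take simultaneously in a large
network. The answer was known for the edge together with one other star. We
treat any collection of $r$ stars that includes the edge. First, every feasible
vector of densities is attained by a block model with nested rows and at most
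$3r+1$ classes, whatever the sizes of the stars. This bound is optimal up to a
constant factor. The feasible region is therefore an explicit semialgebraic
set, and the validity of polynomial inequalities between star densities is
decidable, although it is undecidable for general subgraphs. Second, the block
model can be chosen to maximize entropy, and the entropy has finitely many
analytic phases. The bound on the number of classes extends to other smooth
statistics of the degrees.
\end{abstract}

\section{Introduction}

Large networks are usually summarized by the frequencies of a few small
subgraphs. These frequencies constrain one another, and a basic problem of
extremal graph theory is to describe the set of values that they can take
together. This set is called their \emph{profile}. Two obstacles are well
known. First, profiles can be complicated: the boundary of the edge--triangle
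profile consists of infinitely many algebraic arcs, which require more and more
classes of nodes. Second, there is no general method, since no algorithm
decides whether a polynomial inequality between subgraph densities is valid.

In this paper we study profiles of stars. The density of the star with $k$
leaves is the $k$-th moment of the normalized degree distribution, so this is
the truncated moment problem for degree sequences. For unrestricted
distributions, finitely many moments can always be matched by a few atoms. That
fact does not help directly, because the resulting distribution need not be the
degree distribution of any network (Example~\ref{ex:half}).

Two classes of networks appear in our results. A \emph{nested} block model has
ranked classes of nodes, and a higher class is linked at least as densely as a
lower class to every class. A \emph{logistic} block model is a nested one in
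which each class has a score, and the log-odds of a link is the sum of the
scores at its two ends.

We obtain two main results for any $r$ stars, one of which is the edge. First,
nested block models with $3r+1$ classes fill the whole profile
(Theorem~\ref{thm:profile}). This gives a finite polynomial parametrization of
the profile in every dimension, and an algorithm for all polynomial
inequalities between star densities (Corollary~\ref{cor:decide}). Second, at
each point of the profile one of these block models has the largest possible
entropy. At almost every point, all entropy maximizers are logistic with at most
$3r+1$ classes (Theorem~\ref{thm:entropy}).

The first result is deduced from the second, whose proof has two steps. In the
first step we reallocate link weights. This shows that an optimal network is
described by a distribution of scores on the real line. In the second step we
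reallocate nodes among the scores. The second-order effect is governed by a
kernel whose eigenvalues are half positive and half negative. A network with
many scores thus has many improving directions, and $r$ constraints cannot
exclude all of them.

The argument uses little about powers of the degree. We extend it to any smooth
degree statistics whose linear combinations have boundedly many intervals of
concavity (Proposition~\ref{pro:general}).

\subsection*{Literature Review}

Our paper belongs to two strands of work. The first concerns \emph{feasible
densities}. \citet{ELS} showed that the profile of distinct connected graphs,
each with at least one edge, has nonempty interior. The edge--triangle profile
was determined by \citet{Razborov} and the edge--clique profiles by
\citet{Reiher}. The undecidability theorem mentioned above is due to \citet{HN}.
For the edge and one star with $k$ leaves, the profile was found by \citet{AK}
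for $k=2$, by \citet{KRRS} for $k\le30$, and by \citet{RW} for all $k$, with a
correction by \citet{CM}. Much less is known in higher dimensions. \citet{BRST}
point out that the profile of no triple of connected graphs was known; see also
\citet{BRW}. For stars, \citet{BRST} compute the tropicalization of the
profile, which captures the inequalities between two monomials. We describe the
profile itself.

The second strand concerns \emph{typical networks} under density constraints.
By \citet{CV} and \citet{RS}, these are described by the graph limits of largest
entropy. \citet{CDS} found the logistic form of the limit when the whole degree
sequence is prescribed. The closest work to ours is \citet{KRRS}, who prove that
entropy maximizers in star models have finitely many classes. They place the
degrees among the zeros of an analytic function, which yields no explicit
count. Our first-order condition is theirs, and the new ingredient is the
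second-order analysis. We know of no earlier bound on the number of classes that
is uniform over a profile of three or more stars. Such uniformity is what
semialgebraicity and decidability require in our argument.
Table~\ref{tab:lit} summarizes the results on profiles.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{5cm}|p{5.6cm}|}
\hline
 & \textbf{Edge and one other graph} & \textbf{Any number of graphs}\\ \hline
\textbf{Other graphs} & Cliques: \citet{Razborov}, \citet{Reiher}
 & Undecidable: \citet{HN}\\ \hline
\textbf{Stars} & \citet{AK}, \citet{KRRS}, \citet{RW}
 & Two monomials: \citet{BRST}\newline Full profile: \textbf{this paper}\\ \hline
\end{tabular}
\caption{Results on profiles}\label{tab:lit}
\end{table}

Two of our tools are classical. Varying the weights of nodes is standard in the
theory of graph limits \citep{Lovasz}, and reading the signature of a kernel
from its minors is standard in the theory of total positivity \citep{Karlin}.

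Section~\ref{sec:model} sets up the problem and Section~\ref{sec:main} states
the main results. Section~\ref{sec:general} treats other degree statistics, and
Section~\ref{sec:conclusion} discusses what remains open. The proofs are
collected in the Appendix.

\section{The Model}\label{sec:model}

A network $G$ is a simple graph with $n\ge1$ nodes and degrees
$\deg(1),\dots,\deg(n)$. The homomorphism density in $G$ of the star with $k$
leaves is
\[
t_k(G)=\frac1n\sum_{i=1}^n\Big(\frac{\deg(i)}{n}\Big)^k .
\]
Fix $r\ge2$ and a set $K$ of integers $1=k_1<k_2<\dots<k_r$. The \emph{profile}
$\cP_K\subset\R^r$ is the closure of the set of all vectors
$(t_{k_1}(G),\dots,t_{k_r}(G))$.

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$, taken
up to equality almost everywhere. Its degree function and its vector of star
densities are
\[
d_W(x)=\int_0^1W(x,y)\,dy,\qquad
m(W)=\Big(\int_0^1 f_l(d_W(x))\,dx\Big)_{l=1}^r,\qquad f_l(t)=t^{k_l}.
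\]
The limits of networks are exactly the graphons \citep{LS06}, so $\cP_K$ is the
set of all vectors $m(W)$.

\subsection{The Optimization Problem}

Let $h(w)=-w\log w-(1-w)\log(1-w)$, with $h(0)=h(1)=0$. The \emph{entropy} of a
graphon is $H(W)=\iint h(W(x,y))\,dx\,dy\in[0,\log2]$. For $\tau\in\cP_K$ we
consider the problem
\begin{equation}\label{eq:problem}
\eta(\tau)=\max\{H(W): m(W)=\tau\}.
\end{equation}
Graphons, identified when their cut distance is zero, form a compact metric
space \citep{LS07}. On this space $m$ is continuous, and $H$ is upper
semicontinuous \citep{CV}. Hence Problem~\eqref{eq:problem} has a solution.

Lagrange multipliers for \eqref{eq:problem} need not exist, for instance on the
boundary of the profile. We therefore work with the following notion.

\begin{defin}\label{def:local}
A graphon $W$ is locally optimal if there are an open neighborhood $U$ of
$m(W)$ in $\R^r$ and a $C^2$ function $\Phi:U\to\R$ such that
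\[
H(V)+\Phi(m(V))\le H(W)+\Phi(m(W))
\]
for every graphon $V$ with $m(V)\in U$.
\end{defin}

\subsection{Examples and Applications}

The variance, skewness and kurtosis of the normalized degrees are functions of
$t_1,\dots,t_4$, so their joint range is determined by $\cP_{\{1,2,3,4\}}$.
Homomorphism densities multiply over components. Linear inequalities between
densities of star forests are therefore polynomial inequalities on a star
profile. The next example shows why classical moment theory does not settle
such questions.

\begin{ex}\label{ex:half}
The half graphon $W(x,y)=\mathbf 1\{x+y>1\}$ has uniformly distributed degrees,
so $(\frac12,\frac13,\frac14)\in\cP_{\{1,2,3\}}$. The only two-point
distribution with these moments puts mass $\frac12$ on each of
$\frac12\pm\frac1{2\sqrt3}$. If the nodes of any graphon are split into two
halves with internal densities $w_{11}$ and $w_{22}$, the average degrees of the
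halves differ by $|w_{11}-w_{22}|/2\le\frac12$. Since $1/\sqrt3>\frac12$, no
graphon has this two-point degree distribution.
\end{ex}

\subsection{Notations}

Write $L(z)=\log(1+e^z)$ and $\sigma(z)=L'(z)=e^z/(1+e^z)$.

\begin{defin}\label{def:block}
A block graphon with $M$ classes is given by a partition of $[0,1]$ into sets
$A_1,\dots,A_M$ of measures $a_1,\dots,a_M$ and a symmetric matrix
$w\in[0,1]^{M\times M}$. It equals $w_{ij}$ on $A_i\times A_j$. It is
\begin{enumerate}
\item[(i)] nested if $w_{1j}\le w_{2j}\le\dots\le w_{Mj}$ for every $j$;
\item[(ii)] threshold if it is nested and every $w_{ij}$ is $0$ or $1$;
\item[(iii)] logistic if $w_{ij}=\sigma(s_i+s_j)$ for some real scores
$s_1\le\dots\le s_M$.
\end{enumerate}
\end{defin}

Classes may be empty, and logistic block graphons are nested. The parameters
$(a,w)$ of nested block graphons with $M$ classes form a compact polytope
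$\Theta_M$. We put
\[
M_r=2r+2\lfloor r/2\rfloor+1\le 3r+1 .
\]

\section{Main Results}\label{sec:main}

\subsection{The Feasible Densities}

\begin{thm}\label{thm:profile}
For $M=M_r$,
\begin{equation}\label{eq:profile}
\cP_K=\Bigg\{\Bigg(\sum_{i=1}^{M}a_i\Big(\sum_{j=1}^{M}w_{ij}a_j\Big)^{k_l}
\Bigg)_{l=1}^r:\ (a,w)\in\Theta_M\Bigg\}.
\end{equation}
In particular, $\cP_K$ is semialgebraic. Equation \eqref{eq:profile} fails for
every $M<(r+1)/2$.
\end{thm}

The profile is thus the image of one explicit polytope under one explicit
polynomial map. The polytope depends on the number of stars and not on their
sizes. Polynomial inequalities that define $\cP_K$ can be computed from
\eqref{eq:profile} by quantifier elimination.

\begin{corr}\label{cor:decide}
There is an algorithm that, given positive integers $k_1,\dots,k_r$ and a
polynomial $q$ with rational coefficients, decides whether
$q(t_{k_1}(G),\dots,t_{k_r}(G))\ge0$ for every network $G$. It runs in
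polynomial space.
\end{corr}

By \citet{HN}, no such algorithm exists when arbitrary graphs replace stars.
Theorem~\ref{thm:profile} also shows that a graph limit determined by finitely
many star densities must be a block graphon. This too fails for other graphs:
the half graphon is determined by finitely many subgraph densities
\citep{LS11}.

\subsection{The Entropy Optimum}

Equation \eqref{eq:profile} follows from the first part of the next theorem.

\begin{thm}\label{thm:entropy}
\begin{enumerate}
\item[(i)] For every $\tau\in\cP_K$, some solution of Problem~\eqref{eq:problem}
is a nested block graphon with at most $M_r$ classes.
\item[(ii)] There are finitely many disjoint connected open subsets of $\cP_K$
that cover it up to a set of measure zero and on each of which $\eta$ is real
analytic. For $\tau$ in these sets, every solution of Problem~\eqref{eq:problem}
is a logistic block graphon with at most $M_r$ classes.
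\item[(iii)] When $r=2$, both statements hold with five classes.
\end{enumerate}
\end{thm}

We outline the proof. Fix a locally optimal graphon $W$, with $\Phi$ as in
Definition~\ref{def:local}, and set
\[
\beta=\nabla\Phi(m(W)),\qquad p=\frac12\sum_{l=1}^r\beta_lf_l,\qquad
u(x)=p'(d_W(x)).
\]
We call $u(x)$ the \emph{score} of node $x$. Let $\mu$ be the distribution of
the score and $\Omega$ its support, which is compact. Define
\[
D(s)=\int\sigma(s+s')\,d\mu(s'),\qquad N=\{s\in\Omega: p''(D(s))<0\},
\]
and put $c=\lfloor r/2\rfloor$. In the first step we vary the link weights.

\begin{lem}\label{lem:first}
Almost everywhere, $W(x,y)=\sigma(u(x)+u(y))$ and $d_W(x)=D(u(x))$. Moreover,
$p'(D(s))=s$ for all $s\in\Omega$, and $|N|\le c$.
\end{lem}

The neighborhoods are therefore nested, but there could still be a continuum of
scores. In the second step we keep the link weight between any two scores fixed
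and change how many nodes have each score. For a bounded measurable function
$\varphi$ on $\Omega$, let
\[
Q(\varphi)=\iint L(s+s')\,\varphi(s)\varphi(s')\,d\mu(s)\,d\mu(s').
\]

\begin{lem}\label{lem:second}
Let $E$ be a linear space of bounded measurable functions with
$\int\varphi\,d\mu=0$ on which $Q$ is positive definite. Then $\dim E\le r+c$.
\end{lem}

The form $Q$ involves the stars only through $\mu$. On any finite set of scores
its signature can be computed exactly.

\begin{lem}\label{lem:signature}
Let $s_1<\dots<s_M$ be real numbers. The quadratic form
$\sum_{i,j}L(s_i+s_j)v_iv_j$ is positive definite on a subspace of
$\{v\in\R^M:\sum_iv_i=0\}$ of dimension $\lfloor M/2\rfloor$.
\end{lem}

Comparing the two dimensions bounds the number of scores.

\begin{lem}\label{lem:count}
Every locally optimal graphon is a logistic block graphon with at most
$2(r+c)+1$ classes.
\end{lem}

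To prove Theorem~\ref{thm:entropy}(i), we replace the constraint in
\eqref{eq:problem} by a quadratic penalty. The penalized optimum is locally
optimal. The bound in Lemma~\ref{lem:count} does not depend on the weight of
the penalty, so it survives when this weight tends to infinity.

\subsection{Three Stars}

In dimension three, the networks on the boundary can be described more
precisely. A \emph{regular-core graphon} is constant on $A\times A$ for some set
$A$, and outside $A\times A$ it is either identically $0$ or identically $1$.
It is the limit of random networks to which isolated nodes, or nodes linked to
everyone, have been added.

\begin{pro}\label{pro:three}
If $r=3$, every boundary point of $\cP_K$ is attained by a regular-core graphon
or by a threshold graphon with at most nine classes.
\end{pro}

\section{Other Degree Statistics}\label{sec:general}

Now let $f_1,\dots,f_r$ in the definition of $m$ be general functions. We need
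only the following condition.

\begin{ass}\label{ass:concave}
Each $f_l$ belongs to $C^2[0,1]$. There is an integer $c$ such that, for every
linear combination $p$ of $f_1,\dots,f_r$, the set $\{p''<0\}$ is covered by at
most $c$ intervals on each of which $p$ is concave.
\end{ass}

Stars satisfy Assumption~\ref{ass:concave} with $c=\lfloor r/2\rfloor$. Indeed,
$p''$ has at most $r-1$ monomials because $k_1=1$. By Descartes' rule it changes
sign at most $r-2$ times on $(0,1)$. So $[0,1]$ splits into at most $r-1$
intervals on which $p$ is alternately convex and concave, and at most
$\lceil (r-1)/2\rceil=\lfloor r/2\rfloor$ of them are of the second kind. The
same count applies when $f_1(t)=t$ and the other functions are powers with real
exponents at least two, or when they are exponentials $e^{\gamma t}$.

\begin{pro}\label{pro:general}
Under Assumption~\ref{ass:concave}, for every graphon $V$ there is a nested
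block graphon $W$ with at most $2(r+c)+1$ classes such that $m(W)=m(V)$ and
$H(W)\ge H(V)$.
\end{pro}

Any optimization problem over graphons whose objective and constraints depend
only on these statistics is therefore finite-dimensional. No convexity or
monotonicity of the objective is needed.

\section{Conclusion and Discussion}\label{sec:conclusion}

We have shown that the profile of any finite collection of stars is generated
by nested block models, with a number of classes linear in the number of stars.
The same models maximize entropy. It follows that star profiles are
semialgebraic and that their polynomial inequalities are decidable.

The result does not carry over to tournaments. In a limit of tournaments with
out-degree function $d$, three random nodes form a cycle with probability
$1-3\int d^2$. Transitive tournaments give $\int d^2=\frac13$. In a block model,
links inside a class point either way with probability $\frac12$, so cycles
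have positive probability and $\int d^2<\frac13$.

Some questions remain. Our description of $\cP_K$ is parametric, and we do not
give its defining inequalities in closed form. The best number of classes in
Theorem~\ref{thm:profile} lies between $(r+1)/2$ and $3r+1$. For the edge and
the star with two leaves, the simulations of \citet{KRRS} indicate that entropy
maximizers have two classes, whereas we prove only the bound five.

\section*{Appendix A: Proofs}

Lemmas \ref{lem:first}--\ref{lem:count} are proved for any statistics that
satisfy Assumption~\ref{ass:concave}. For stars we take $c=\lfloor r/2\rfloor$,
so that $2(r+c)+1=M_r$. We use the following elementary fact: for real $z$, the
function $w\mapsto h(w)+zw$ on $[0,1]$ has the unique maximizer $\sigma(z)$, and
\begin{equation}\label{eq:legendre}
h(\sigma(z))+z\sigma(z)=L(z).
\end{equation}

\bigskip\noindent\textbf{Proof of Lemma~\ref{lem:first}.}
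Put $z(x,y)=u(x)+u(y)$, which is bounded. Let $V=\sigma(z)$ and
$W_t=(1-t)W+tV$ for $t\in[0,1]$. Concavity of $h$ gives
$H(W_t)-H(W)\ge t(H(V)-H(W))$. By the chain rule and symmetry,
\[
\frac{d}{dt}\Phi(m(W_t))\Big|_{t=0}
=2\int p'(d_W)(d_V-d_W)=\iint z\,(V-W).
\]
For small $t>0$ we have $m(W_t)\in U$. Local optimality therefore implies
\[
\iint\big(h(V)+zV\big)\le\iint\big(h(W)+zW\big).
\]
At each point, $V$ is the unique maximizer of the integrand. Hence $W=V$ almost
everywhere, and integrating over $y$ gives $d_W(x)=D(u(x))$.

By the definition of $u$, we now have $p'(D(s))=s$ for $\mu$-almost every $s$.
Both sides are continuous, so this holds on all of $\Omega$.

The function $D$ is strictly increasing. Suppose that $s<s'$ lie in $\Omega$
and that $D(s)$ and $D(s')$ lie in one interval on which $p$ is concave. Then
$s=p'(D(s))\ge p'(D(s'))=s'$, a contradiction. Each of the intervals in
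Assumption~\ref{ass:concave} thus contains $D(s)$ for at most one $s\in\Omega$,
and $|N|\le c$. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Lemma~\ref{lem:second}.}
Let $\varphi\in E$. For $|t|$ small, $\mu_t=(1+t\varphi)\mu$ is a probability
measure. Let $u_t$ be its quantile function, and define the graphon
$V_t(x,y)=\sigma(u_t(x)+u_t(y))$. In $V_t$, a node with $u_t(x)=s$ has degree
\[
D(s)+tg(s),\qquad\text{where } g(s)=\int\sigma(s+s')\varphi(s')\,d\mu(s').
\]
Hence
\[
m_l(V_t)=\int f_l(D+tg)\,(1+t\varphi)\,d\mu ,
\]
which is a $C^2$ function of $t$. Its derivative at zero is
\[
\dot m_l=\int\big(f_l(D)\varphi+f_l'(D)g\big)\,d\mu .
\]
Note that each $\dot m_l$ and each value $g(s)$ is a linear functional of
$\varphi$. By \eqref{eq:legendre} and symmetry,
\[
H(V_t)=\iint L(s+s')\,d\mu_t\,d\mu_t-2\int s\,(D+tg)\,d\mu_t .
\]
Adding $\beta\cdot m(V_t)=2\int p(D+tg)\,d\mu_t$, we obtain
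\[
H(V_t)+\beta\cdot m(V_t)=\iint L(s+s')\,d\mu_t\,d\mu_t
+2\int\big[p(D+tg)-s(D+tg)\big](1+t\varphi)\,d\mu .
\]
The second derivative of this expression at $t=0$ is
\[
2Q(\varphi)+2\int p''(D)g^2\,d\mu+4\int\big(p'(D)-s\big)g\varphi\,d\mu ,
\]
and the last integral vanishes by Lemma~\ref{lem:first}. Consequently, the
function $F(t)=H(V_t)+\Phi(m(V_t))$ satisfies
\begin{equation}\label{eq:second}
F''(0)=2Q(\varphi)+2\int p''(D)g^2\,d\mu
+\dot m^{\top}\,\nabla^2\Phi(m(W))\,\dot m .
\end{equation}
Here we used $m(V_0)=m(W)$, which follows from Lemma~\ref{lem:first}, as does
$H(V_0)=H(W)$. By local optimality, $F$ has a local maximum at zero, so
$F''(0)\le0$.

Suppose that $\dim E>r+c$. The equations $\dot m=0$ and $g(s)=0$ for $s\in N$
are at most $r+c$ linear conditions, so some nonzero $\varphi\in E$ satisfies
all of them. For this $\varphi$, the first term in \eqref{eq:second} is
positive and the third is zero. The second is nonnegative, because $g$ vanishes
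at every point of $\Omega$ where $p''(D)<0$. Thus $F''(0)>0$, a contradiction.
\hfill$\Box$

\bigskip\noindent\textbf{Proof of Lemma~\ref{lem:signature}.}
The vectors $e_{i+1}-e_i$, for $1\le i\le M-1$, are a basis of
$\{v:\sum_iv_i=0\}$. In this basis the form has the symmetric matrix
\begin{align*}
B_{ij}&=L(s_{i+1}+s_{j+1})-L(s_{i+1}+s_j)-L(s_i+s_{j+1})+L(s_i+s_j)\\
&=\int_{s_i}^{s_{i+1}}\big[\sigma(t+s_{j+1})-\sigma(t+s_j)\big]\,dt .
\end{align*}
Let $\Delta_n$ be its leading principal minor of order $n$, with $\Delta_0=1$.
Since the determinant is linear in each row,
\begin{equation}\label{eq:minor}
\Delta_n=\int_{s_1}^{s_2}\!\cdots\!\int_{s_n}^{s_{n+1}}
\det\big[\sigma(t_i+s_{j+1})-\sigma(t_i+s_j)\big]_{i,j=1}^n\,dt_n\cdots dt_1 .
\end{equation}

Fix $t_i\in(s_i,s_{i+1})$. Put $x_0=0$, $x_i=e^{t_i}$ for $1\le i\le n$, and
$y_j=e^{s_{j+1}}$ for $0\le j\le n$. Both sequences are strictly increasing.
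Cauchy's determinant formula reads
\[
\det\Big[\frac1{1+x_iy_j}\Big]_{i,j=0}^n
=\frac{\prod_{i<j}(x_j-x_i)(y_i-y_j)}{\prod_{i,j}(1+x_iy_j)} .
\]
This determinant is therefore nonzero, with sign $(-1)^{n(n+1)/2}$.

Row $0$ of the matrix consists of ones. For $j=n,n-1,\dots,1$, subtract column
$j-1$ from column $j$. Row $0$ becomes $(1,0,\dots,0)$. Since
$1/(1+e^z)=1-\sigma(z)$, the entry in position $(i,j)$ with $i,j\ge1$ becomes
$-[\sigma(t_i+s_{j+1})-\sigma(t_i+s_j)]$. The integrand in \eqref{eq:minor} is
thus $(-1)^n$ times the Cauchy determinant. It follows that $\Delta_n$ is
nonzero and has sign $(-1)^{n(n-1)/2}$.

All leading principal minors of $B$ are nonzero. Symmetric Gaussian elimination
therefore shows that $B$ is congruent to the diagonal matrix with entries
$\Delta_n/\Delta_{n-1}$, for $1\le n\le M-1$. The $n$-th entry has sign
$(-1)^{n-1}$, so exactly $\lceil(M-1)/2\rceil=\lfloor M/2\rfloor$ entries are
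positive. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Lemma~\ref{lem:count}.}
Suppose that $\Omega$ contains $M=2(r+c+1)$ points $s_1<\dots<s_M$. Let
$E_0\subset\R^M$ be the subspace of dimension $r+c+1$ given by
Lemma~\ref{lem:signature}. For small $\varepsilon>0$, the intervals
$I_i=(s_i-\varepsilon,s_i+\varepsilon)$ are disjoint. They have positive
$\mu$-measure because $s_i\in\Omega$. For $v\in E_0$ put
\[
\varphi_v=\sum_{i=1}^Mv_i\,\frac{\mathbf 1_{I_i}}{\mu(I_i)} .
\]
This function is bounded and has mean zero. Since $L$ is $1$-Lipschitz,
\[
\Big|Q(\varphi_v)-\sum_{i,j}L(s_i+s_j)v_iv_j\Big|
\le2\varepsilon\Big(\sum_i|v_i|\Big)^2 .
\]
For $\varepsilon$ small enough, $Q$ is therefore positive definite on the space
$\{\varphi_v:v\in E_0\}$ of dimension $r+c+1$. This contradicts
Lemma~\ref{lem:second}. Hence $|\Omega|\le2(r+c)+1$. By Lemma~\ref{lem:first},
$W$ is a logistic block graphon whose classes are the level sets of $u$.
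\hfill$\Box$

\bigskip\noindent\textbf{Proof of Proposition~\ref{pro:general}.}
The map $m$ is continuous in the cut distance, because the $f_l$ are Lipschitz
and $\|d_W-d_{W'}\|_1\le2\|W-W'\|_\Box$. Let $\tau=m(V)$. By compactness and
upper semicontinuity, for each positive integer $n$ some graphon $W_n$ maximizes
\[
H(W)-n\,|m(W)-\tau|^2 .
\]
It is locally optimal, with $\Phi(y)=-n|y-\tau|^2$. By Lemma~\ref{lem:count}, it
has parameters in $\Theta_M$ for $M=2(r+c)+1$; if it has fewer classes, we add
empty copies of its last class. Comparison with $V$ gives
\[
0\le n\,|m(W_n)-\tau|^2\le H(W_n)-H(V)\le\log2 .
\]
Thus $m(W_n)\to\tau$ and $H(W_n)\ge H(V)$. A subsequence of the parameters
converges in the compact set $\Theta_M$, and both $m$ and $H$ are continuous
functions of the parameters. The limit defines the required graphon.
\hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem~\ref{thm:entropy}.}
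For (i), apply Proposition~\ref{pro:general} to a solution $V$ of
Problem~\eqref{eq:problem}.

For (ii), note that by (i), $\eta(\tau)$ is the maximum of
$\sum_{i,j}a_ia_jh(w_{ij})$ over those $(a,w)\in\Theta_{M_r}$ that the
polynomial map in \eqref{eq:profile} sends to $\tau$. So the graph of $\eta$ is
first-order definable in the real field with exponentiation. This structure is
o-minimal \citep{Wilkie} and has analytic cell decomposition \citep{DM}: the
domain of a definable function can be partitioned into finitely many connected
analytic submanifolds, on each of which the function is analytic. Apply this to
$\eta$. The pieces that are not open in $\R^r$ have smaller dimension, and hence
measure zero.

Let $U$ be an open piece, let $\tau\in U$, and let $W$ solve
Problem~\eqref{eq:problem}. Every graphon $V$ with $m(V)\in U$ satisfies
$H(V)-\eta(m(V))\le0$, with equality for $V=W$. Hence $W$ is locally optimal
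with $\Phi=-\eta$, and Lemma~\ref{lem:count} applies.

For (iii), let $r=2$ and let $W$ be locally optimal. Then $p''$ is a single
monomial, so $p$ is concave or convex on all of $[0,1]$. If it is concave, the
last paragraph of the proof of Lemma~\ref{lem:first} gives $|\Omega|=1$. If it
is convex, then $N$ is empty. The proofs of Lemmas \ref{lem:second} and
\ref{lem:count} then apply with $c=0$ and give $|\Omega|\le5$. The arguments for
(i) and (ii) go through with this bound. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem~\ref{thm:profile}.}
The right side of \eqref{eq:profile} is the set of vectors $m(W)$ of nested
block graphons with $M$ classes. It is contained in $\cP_K$, and for $M=M_r$ it
equals $\cP_K$ by Theorem~\ref{thm:entropy}(i). A polynomial image of a polytope
is semialgebraic \citep{Tarski}.

For the lower bound, take any measurable $d:[0,1]\to[\frac13,\frac23]$. Then
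$W(x,y)=d(x)+d(y)-\int d$ takes values in $[0,1]$ and has degree function $d$.
So $\cP_K$ contains the convex hull of the curve $(t^{k_1},\dots,t^{k_r})$,
$t\in[\frac13,\frac23]$. This curve lies in no affine hyperplane, so $\cP_K$ has
nonempty interior. On the other hand, the star densities of a block graphon with
$M$ classes are polynomials in $M-1$ class sizes and $M$ degrees. If $2M-1<r$,
they fill a set of measure zero. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Corollary~\ref{cor:decide}.}
After merging repeated stars and adding unused ones, we may assume that $r\ge2$
and $1=k_1<\dots<k_r$. By continuity, the inequality holds for all networks if
and only if $q\ge0$ on $\cP_K$. By Theorem~\ref{thm:profile}, it fails if and
only if $q$ is negative at the image of some $(a,w)\in\Theta_{M_r}$. This is an
existential sentence about the real field. It has polynomial length if powers
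are computed by repeated squaring in auxiliary variables. Such sentences are
decidable \citep{Tarski}, and polynomial space suffices \citep{Canny}.
\hfill$\Box$

\bigskip\noindent\textbf{Proof of Proposition~\ref{pro:three}.}
Both families of graphons have compact images under $m$, so it is enough to
treat a dense subset of the boundary. We take the points $\tau$ that are nearest
in $\cP_K$ to some $y\notin\cP_K$. They are dense because $y$ can be chosen
arbitrarily close to any boundary point. For such a point put
$\beta=y-\tau\ne0$. Every graphon $V$ satisfies $|y-m(V)|\ge|\beta|$, that is,
\begin{equation}\label{eq:ball}
\beta\cdot(m(V)-\tau)\le\tfrac12|m(V)-\tau|^2 .
\end{equation}

By Theorem~\ref{thm:profile}, $\tau=m(W)$ for a nested block graphon $W$ with at
most $M_3=9$ classes. Delete the classes of measure zero. By nestedness, classes
of equal degree have equal rows, so we may merge them and assume that the
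degrees $d_i$ are distinct. Let $p=\frac12\sum_l\beta_lf_l$ and $u_i=p'(d_i)$,
and let $u$ equal $u_i$ on $A_i$. Applying \eqref{eq:ball} to $(1-t)W+tV$ and
letting $t\downarrow0$ gives $\iint(u(x)+u(y))(V-W)\le0$ for every $V$. Hence
\begin{equation}\label{eq:sign}
w_{ij}=1\ \text{ if }u_i+u_j>0,\qquad w_{ij}=0\ \text{ if }u_i+u_j<0 .
\end{equation}
If $u_i>u_j$, then \eqref{eq:sign} shows that row $i$ dominates row $j$.
Therefore
\begin{equation}\label{eq:order}
d_i<d_j\quad\Longrightarrow\quad u_i\le u_j .
\end{equation}

Call a pair $(i,j)$, possibly with $i=j$, \emph{tied} if $u_i+u_j=0$. If there
is no tied pair, then $W$ is threshold by \eqref{eq:sign}. So let $(i,j)$ be
tied. Then $p$ is not linear, since otherwise all scores would equal
$\beta_1/2\ne0$.

Choose $\theta$ with $w_{ij}+\theta\in[0,1]$ and a set $X\subset A_i$ of small
measure $\varepsilon$. Obtain $V$ by adding $\theta$ to $W$ on
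$X\times(A_j\setminus X)$ and on its transpose. Degrees change by
$\theta a_j+O(\varepsilon)$ on $X$, by $\theta\varepsilon$ on $A_j\setminus X$,
and nowhere else. Thus $|m(V)-\tau|=O(\varepsilon)$ and
\[
\beta\cdot(m(V)-\tau)
=2\varepsilon\big[p(d_i+\theta a_j)-p(d_i)+\theta a_ju_j\big]+O(\varepsilon^2).
\]
Since $u_j=-p'(d_i)$, inequality \eqref{eq:ball} gives
$p(d_i+\theta a_j)\le p(d_i)+\theta a_jp'(d_i)$. So $p$ lies weakly below its
tangent at $d_i$ on a nondegenerate subinterval of $[0,1]$ containing $d_i$. As
$p''$ is a nonzero polynomial, $d_i$ must belong to the closure $I$ of
$\{t\in(0,1):p''(t)<0\}$. By symmetry, so does $d_j$.

The polynomial $p''$ has at most two monomials. Hence $I$ is an interval that
contains $0$ or $1$, and $p'$ is strictly decreasing on it. By \eqref{eq:order},
at most one class has its degree in $I$. It follows that $i=j$, that $u_i=0$,
and that no other pair is tied.

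If $0\in I$, every other class has degree larger than $d_i$. Its score is
nonnegative by \eqref{eq:order}, and it is nonzero because no other pair is
tied. By \eqref{eq:sign}, $W=1$ outside $A_i\times A_i$. If $1\in I$, the same
reasoning gives $W=0$ outside $A_i\times A_i$. In both cases $W$ is a
regular-core graphon. \hfill$\Box$

\end{document}
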